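\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.2cm,top=2.5cm,right=2.2cm,bottom=2.5cm]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Littlewood-Paley inequalities for Ornstein-Uhlenbeck semigroups]{A short proof of the Littlewood-Paley inequalities for general Ornstein-Uhlenbeck semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Almeida, Betancor, Fari\~na, Quijano and Rodr\'{\i}guez-Mesa on square functions with time and spatial derivatives for general Ornstein-Uhlenbeck semigroups. The strong type for $1<p<\infty$ comes from H\"older's inequality and transference from the real line. The weak type $(1,1)$ comes from one pointwise inequality and an obstacle decomposition used twice. No splitting into local and global parts is needed, and the restrictions on the dimension disappear.
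\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Our aim is to give a simple proof of the $L^p$ and weak type $(1,1)$ inequalities obtained in \cite{ABFQR} for the Littlewood-Paley functions of a general Ornstein-Uhlenbeck semigroup.

Fix $d\geq1$ and two real $d\times d$ matrices: a symmetric positive definite matrix $Q$, and a matrix $B$ whose spectrum lies in the open left half-plane. For $0<t\leq\infty$ let $\gamma_t$ be the centered Gaussian probability measure with covariance $Q_t=\int_0^te^{sB}Qe^{sB^*}ds$. The Ornstein-Uhlenbeck semigroup
$$
\mathcal H_tf(x)=\int_{\mathbb R^d}f(e^{tB}x-y)\,d\gamma_t(y),\quad x\in\mathbb R^d,\ t>0,
$$
leaves $\gamma_\infty$ invariant. Its generator is $-\mathcal L$, where $\mathcal Lf=-\frac12{\rm div}(Q\nabla f)-\langle Bx,\nabla f\rangle$. In general $\mathcal L$ is not symmetric in $L^2(\mathbb R^d,\gamma_\infty)$. Given $\nu>0$, $k\in\mathbb N=\{0,1,\ldots\}$ and $\alpha\in\mathbb N^d$, we write $\widehat\alpha=\alpha_1+\cdots+\alpha_d$ and
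$$
P_t^\nu f=\frac{t^{2\nu}}{4^\nu\Gamma(\nu)}\int_0^\infty e^{-\frac{t^2}{4r}}\mathcal H_rf\,\frac{dr}{r^{\nu+1}},
\qquad
g_{k,\alpha}^\nu(f)=\Big(\int_0^\infty\big|t^{k+\widehat\alpha}\partial_t^k\partial_x^\alpha P_t^\nu f\big|^2\frac{dt}{t}\Big)^{1/2}.
$$

For $Q=-B=I$, square functions of this kind were studied in \cite{Ste}, \cite{PS} and \cite{P}, among other works. The general case is due to Almeida, Betancor, Fari\~na, Quijano and Rodr\'{\i}guez-Mesa \cite[Theorem 1.1]{ABFQR}. We prove their theorem in the following form.

\begin{thm}\label{Th1.1}
Let $d\geq1$, $\nu>0$, $k\in\mathbb N$ and $\alpha\in\mathbb N^d$, with $k+\widehat\alpha>0$. The operator $g^\nu_{k,\alpha}$ is bounded on $L^p(\mathbb R^d,\gamma_\infty)$ for all $1<p<\infty$. When $\widehat\alpha\leq2$, it also maps $L^1(\mathbb R^d,\gamma_\infty)$ boundedly into $L^{1,\infty}(\mathbb R^d,\gamma_\infty)$.
\end{thm}

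In \cite{ABFQR} the weak type is stated for $d>1$ if $\widehat\alpha=1$, and for $d>2$ if $\widehat\alpha=0,2$. As recalled there, it fails for $\widehat\alpha>2$ already in the symmetric case.

We now compare the two proofs. For $1<p<\infty$, the argument in \cite{ABFQR} combines $R$-boundedness with the holomorphic functional calculus of $\mathcal L$ (\cite{CD}) and the boundedness of the Riesz transforms of all orders (\cite{MN}). We keep one of its steps, which comes from \cite{CO}: a time derivative is added and the semigroup is split in two. After that, H\"older's inequality removes all the spatial derivatives at once. Two inequalities for $P_t^{1/2}$ remain, and both are transferred from the real line. This use of transference goes back to Coifman, Rochberg and Weiss \cite{CRW} (see also \cite{Xu}).

For $p=1$, the operator is split in \cite{ABFQR} into a local and a global part. The first is compared with a Euclidean singular integral, separately for $\widehat\alpha=0,1,2$. The second is handled with the global estimates of Casarino, Ciatti and Sj\"ogren \cite{CCS}. We replace all this by the following observation. If $\widehat\alpha\leq2$, $u\geq0$ and $b=\sqrt{\mathcal L}\,u$, then
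\begin{equation}\label{1.1}
g^{1/2}_{k,\alpha}(b)\leq C\big(\Delta\mathcal L^{-1}b-2Kb\big)\quad\mbox{a.e. on }\{u=0\},
\end{equation}
for certain constants $C$ and $K$. The reason is that the derivatives of order at most two of a Gaussian are dominated by a combination of that same Gaussian and its Laplacian. An obstacle problem for $\sqrt{\mathcal L}$ writes $f\geq0$ as a bounded function plus such a $b$, with $u=0$ outside a small set. The same obstacle problem for $\mathcal L$ then controls $\Delta\mathcal L^{-1}b$.

The obstacle decomposition originates in the work of Br\'ezis and Strauss \cite{BS}. Ouyang, Spector and Stockdale \cite{OSS} used it, for $\sqrt{-\Delta}$, to prove a dimension-free weak type inequality for the Riesz transforms, and Chen, Jiang, Li and Li \cite{CJLL} carried the method to manifolds. Nonsymmetric generators are treated by Ouhabaz \cite{Ou} and by Ba\~nuelos, Hormozi and Volberg \cite{BHV}. The latter authors also dominate certain nonlocal operators on $\{u=0\}$, and our fixed point construction is the one in \cite{BS} and \cite{BHV}. For the symmetric Ornstein-Uhlenbeck operator, the decomposition at a height above the mean appears in Guti\'errez and Manfredi \cite{GM} for $\sqrt{\mathcal L}$. It appears for $\mathcal L$ in Chen, Chewi, Lu and Zhang \cite{CCLZ}, who deduce a second order endpoint estimate from it. By a different method, based on convexity, Li, Li and Li \cite{LLL} obtain the weak type of the first order Poisson square function on complete manifolds. Our Gaussian inequality \eqref{2.6} is a variant of the semiconvexity of $\log\mathcal H_ru$, used for instance in \cite{EL}. To our knowledge, what is new here is \eqref{1.1} and its combination with the two decompositions.

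No result of the papers just mentioned is assumed. Besides elementary facts on semigroups and on the Ornstein-Uhlenbeck process, we use three classical results, each recalled where it is needed: the vector valued Calder\'on-Zygmund theorem on the line, the Gaussian Poincar\'e inequality, and the vanishing of a weak gradient on a level set.

Section \ref{S2} contains the basic estimates and the case $1<p<\infty$. Section \ref{S3} deals with $p=1$. The letters $c$ and $C$ stand for positive constants that depend at most on $d,Q,B,\nu,k,\alpha$ and the Lebesgue exponents involved.

\section{Proof of Theorem \ref{Th1.1} for $1<p<\infty$}\label{S2}

The substitution $x=Q_\infty^{1/2}x'$ replaces $(Q,B)$ by $(Q_\infty^{-1/2}QQ_\infty^{-1/2},Q_\infty^{-1/2}BQ_\infty^{1/2})$, and $\partial_x^\alpha$ by a linear combination of derivatives of the same order. So we assume from now on that $Q_\infty=I$. Then $\gamma=\gamma_\infty$ is the standard Gaussian measure, and we write $L^p=L^p(\mathbb R^d,\gamma)$, with norm $\|\cdot\|_p$. By sublinearity it suffices to consider real functions. We put $n=k+\widehat\alpha$.

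\subsection{About the derivatives of $\mathcal H_r$ and $P_t^\nu$}\label{S2.1}
The definition of $Q_r$ gives $Q_r=I-e^{rB}e^{rB^*}$, and hence $B+B^*=-Q$. Let $2\omega>0$ be the least eigenvalue of $Q$. Differentiating $|e^{rB}x|^2$ we see that $\|e^{rB}\|\leq e^{-\omega r}$. Thus both $Q_r$ and $S_r=I-e^{rB^*}e^{rB}$ are bounded below by $(1-e^{-2\omega r})I$.

We first settle the questions of convergence. Let $X$ and $Z$ be independent with law $\gamma$, and let $Y=e^{rB}X+Q_r^{1/2}Z$. Given $Y=y$, the vector $X$ is Gaussian with mean $e^{rB^*}y$ and covariance $S_r$. By Bayes' formula, the kernel of $\mathcal H_r$ with respect to $\gamma$ is
$$
h_r(x,y)=(\det S_r)^{-1/2}\exp\Big(\tfrac12|x|^2-\tfrac12\big|S_r^{-1/2}(x-e^{rB^*}y)\big|^2\Big).
$$
In particular $|\partial_x^\alpha h_r(x,y)|\leq Ce^{|x|^2}(1+1/r)^{(d+\widehat\alpha)/2}$. Next, let $\rho_\nu(s)=\Gamma(\nu)^{-1}(s/2)^{2\nu}e^{-s^2/4}$. Then $\rho_\nu(t/\sqrt r)\,dr/r$ is a probability measure on $(0,\infty)$, and
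\begin{equation}\label{2.1}
|s^j\rho_\nu^{(k)}(s)|\leq C_j\,\rho_\nu(s/2),\quad s>0,\ j\geq k.
\end{equation}
These bounds allow us to differentiate under the integral signs. For all $f\in L^1$, $k\in\mathbb N$ and $\alpha\in\mathbb N^d$,
\begin{equation}\label{2.2}
t^k\partial_t^k\partial_x^\alpha P_t^\nu f(x)=\int_0^\infty\big[s^k\rho_\nu^{(k)}(s)\big]_{s=t/\sqrt r}\;\partial_x^\alpha\mathcal H_rf(x)\,\frac{dr}{r},
\end{equation}
and for fixed $(x,t)$ this is a continuous functional of $f\in L^1$. By Fatou's lemma, $g_{k,\alpha}^\nu(f)\leq\liminf_j g_{k,\alpha}^\nu(f_j)$ pointwise whenever $f_j\to f$ in $L^1$. Hence \emph{it is enough to prove both parts of Theorem \ref{Th1.1} for bounded $f$.}

We come to the two estimates on which the proof rests. The matrix $M_r=\sqrt r\,Q_r^{-1/2}e^{rB}$ satisfies
$$
\|M_r\|^2\leq\frac{r}{e^{2\omega r}-1}\leq\frac1{2\omega}.
$$
Let $f\in L^q$ with $1<q<\infty$, and put $f_{r,x}(z)=f(e^{rB}x+Q_r^{1/2}z)$. Note that $\|f_{r,x}\|_q^q=\mathcal H_r(|f|^q)(x)<\infty$. A translation in $z$ gives
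$$
\mathcal H_rf(x+\sqrt r\,w)=\int f_{r,x}(z+M_rw)\,d\gamma(z)=\int f_{r,x}(z)\,e^{\langle w,M_r^*z\rangle-\frac12|M_rw|^2}d\gamma(z).
$$
We differentiate at $w=0$. The derivative of order $\alpha$ of the exponential is a polynomial of degree $\widehat\alpha$ in $M_r^*z$, with coefficients bounded uniformly in $r$. We obtain
\begin{align}
r^{\widehat\alpha/2}|\partial_x^\alpha\mathcal H_rf(x)|&\leq C\int|f_{r,x}(z)|\,(1+|M_r^*z|)^{\widehat\alpha}\,d\gamma(z),\label{2.3}\\
r\Delta\mathcal H_rf(x)&=\int f_{r,x}(z)\big(|M_r^*z|^2-{\rm tr}(M_r^*M_r)\big)\,d\gamma(z).\label{2.4}
\end{align}
By H\"older's inequality, the right side of \eqref{2.3} is at most $C(\mathcal H_r(|f|^q)(x))^{1/q}$. We multiply \eqref{2.2} by $t^{\widehat\alpha}=s^{\widehat\alpha}r^{\widehat\alpha/2}$ and use \eqref{2.1} and Jensen's inequality. This gives the first estimate,
\begin{equation}\label{2.5}
|t^n\partial_t^k\partial_x^\alpha P_t^\nu f|\leq C\big(P_{t/2}^\nu(|f|^q)\big)^{1/q},\quad t>0.
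\end{equation}
Now let $K=1+d/(2\omega)$, so that $K-{\rm tr}(M_r^*M_r)\geq1$. Comparing \eqref{2.3} with \eqref{2.4} gives the second estimate,
\begin{equation}\label{2.6}
r^{\widehat\alpha/2}|\partial_x^\alpha\mathcal H_ru|\leq C\big(r\Delta\mathcal H_ru+K\mathcal H_ru\big),\quad 0\leq u\in L^2,\ \widehat\alpha\leq2,\ r>0.
\end{equation}
Its right side is linear in $u$. This is the only point where the condition $\widehat\alpha\leq2$ enters.

\subsection{About the parameter $\nu$}\label{S2.2}
For $\mu>\nu$ consider the probability measure
$$
d\beta(\theta)=\frac{\Gamma(\mu)}{\Gamma(\nu)\Gamma(\mu-\nu)}\,\theta^{\nu-1}(1-\theta)^{\mu-\nu-1}d\theta,\quad 0<\theta<1.
$$
The substitution $\theta=1/(1+y)$ shows that $\rho_\nu(s)=\int\rho_\mu(s/\sqrt\theta)\,d\beta(\theta)$, that is, $P_t^\nu=\int P^\mu_{t/\sqrt\theta}\,d\beta(\theta)$. For bounded $f$ we can differentiate under this integral, by \eqref{2.5}. Minkowski's inequality then gives
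$$
g_{k,\alpha}^\nu(f)\leq g_{k,\alpha}^\mu(f)\int\theta^{\widehat\alpha/2}d\beta(\theta)\leq g_{k,\alpha}^\mu(f).
$$
Moreover $\rho_{\mu+1}(s)=\rho_\mu(s)-\frac{s}{2\mu}\rho_\mu'(s)$ for every $\mu>0$. Hence $P_t^{\mu+1}=P_t^\mu-\frac{t}{2\mu}\partial_tP_t^\mu$, and
$$
g^{\mu+1}_{k,\alpha}(f)\leq C_\mu\big(g_{k,\alpha}^\mu(f)+g_{k+1,\alpha}^\mu(f)\big).
$$
For an integer $\ell>\nu$ we conclude that $g_{k,\alpha}^\nu(f)\leq g_{k,\alpha}^{\ell+1/2}(f)\leq C\sum_{j=0}^\ell g^{1/2}_{k+j,\alpha}(f)$. Therefore \emph{it is enough to prove both parts of Theorem \ref{Th1.1} for $\nu=1/2$.}

From now on $\nu=1/2$, and we omit this index. Thus $\rho(s)=\frac{s}{2\sqrt\pi}e^{-s^2/4}$. The subordination formula
\begin{equation}\label{2.7}
\int_0^\infty\rho(t/\sqrt r)\,e^{-rz}\frac{dr}{r}=e^{-t\sqrt z},\quad{\rm Re}\,z\geq0,
\end{equation}
shows that $\{P_t\}_{t>0}$ is a semigroup.

\subsection{About transference from the line}\label{S2.3}
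Let $E_a=L^a((0,\infty),dt/t)$. We claim that, for $1<p,a<\infty$,
\begin{equation}\label{2.8}
\|t\partial_tP_tf\|_{L^p(\gamma;E_2)}\leq C\|f\|_p
\qquad\mbox{and}\qquad
\|P_{t/2}F_t\|_{L^p(\gamma;E_a)}\leq C\|F_t\|_{L^p(\gamma;E_a)}.
\end{equation}
In the second inequality $F_t(x)$ is a measurable function of $(x,t)$.

Let $E$ and $\widetilde E$ be separable reflexive Banach spaces. Let $\kappa(r):E\to\widetilde E$, $r>0$, be a $C^1$ family of bounded operators with $\int_0^\infty\|\kappa(r)\|dr<\infty$. For $E$-valued functions $F$ on $\mathbb R^d$ and $\Phi$ on $\mathbb R$ define
$$
TF=\int_0^\infty\kappa(r)\mathcal H_rF\,dr,\qquad\mathbb T\Phi(s)=\int_0^\infty\kappa(r)\Phi(s+r)\,dr.
$$
Their norms between the corresponding vector valued $L^p$ spaces satisfy
\begin{equation}\label{2.9}
\|T\|_{p\to p}\leq2^{1/p}\|\mathbb T\|_{p\to p}.
\end{equation}
To see this, let $(X_s)_{s\geq0}$ be the stationary Ornstein-Uhlenbeck process. Each $X_s$ has law $\gamma$, and $\mathbb E[F(X_{s+r})\,|\,X_s]=\mathcal H_rF(X_s)$. So $TF(X_s)$ is a conditional expectation of $\int_0^\infty\kappa(r)F(X_{s+r})dr$. If $\Phi(s)=F(X_s)$ on $[0,2N]$ and $\Phi=0$ elsewhere, it follows that
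$$
\|TF\|_p\leq\big(\mathbb E\|\mathbb T\Phi(s)\|^p\big)^{1/p}+\|F\|_p\int_N^\infty\|\kappa(r)\|\,dr,\quad0\leq s\leq N.
$$
On the other hand, $\int_0^N\mathbb E\|\mathbb T\Phi(s)\|^pds\leq2N\|\mathbb T\|_{p\to p}^p\|F\|_p^p$. Averaging in $s$ and letting $N\to\infty$ we get \eqref{2.9}.

The vector valued Calder\'on-Zygmund theorem (\cite{BCP}) says the following. If $r\|\kappa(r)\|+r^2\|\kappa'(r)\|\leq C_0$ for all $r>0$, and $\|\mathbb T\|_{p_0\to p_0}\leq C_0$ for one $p_0\in(1,\infty)$, then $\|\mathbb T\|_{p\to p}\leq C(p,p_0)\,C_0$ for every $p\in(1,\infty)$.

To prove \eqref{2.8} we may, by monotone convergence, restrict $t$ to a compact interval $J\subset(0,\infty)$, provided that the bounds do not depend on $J$. Both operators in \eqref{2.8} then have the form $T$, with $\kappa(r)$ the multiplication by the function $t\mapsto r^{-1}\sigma(t/\sqrt r)$ and $\sigma$ as specified below. The norm $\|\kappa(r)\|$ is integrable because $J$ is compact. The operator $\kappa'(r)$ is the multiplication by $-r^{-2}\sigma_1(t/\sqrt r)$, where $\sigma_1(s)=\sigma(s)+\frac s2\sigma'(s)$.

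For the first operator, $\kappa(r):\mathbb R\to E_2$ and $\sigma(s)=s\rho'(s)$. The kernel bounds hold because $\sigma,\sigma_1\in L^2((0,\infty),ds/s)$. We take $p_0=2$ and use Plancherel's theorem, \eqref{2.7} and the identity
$$
\int_0^\infty\big|t\partial_te^{-t\sqrt{i\xi}}\big|^2\frac{dt}{t}=\frac12,\quad\xi\in\mathbb R\setminus\{0\}.
$$
For the second operator, $\kappa(r):E_a\to E_a$ and $\sigma(s)=\rho(s/2)$. The kernel bounds hold because $\sigma$ and $\sigma_1$ are bounded. We take $p_0=a$. For each $t$, $\mathbb T$ is the convolution with a probability density, so $\|\mathbb T\|_{a\to a}\leq1$ by Fubini's theorem. This proves \eqref{2.8}.

\subsection{End of the proof}
Let $f$ be bounded, $F_t=t\partial_tP_tf$ and $1<q<\min\{p,2\}$. Fix $x$ and put $\psi(t)=\partial_t^k\partial_x^\alpha P_tf(x)$. Since $n\geq1$, \eqref{2.5} shows that $\psi(t)\to0$ as $t\to\infty$. Hence $\psi(t)=-\int_1^\infty t\psi'(ts)\,ds$, and by Minkowski's inequality
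$$
g_{k,\alpha}(f)(x)=\|t^n\psi(t)\|_{E_2}\leq\frac1n\|t^{n+1}\psi'(t)\|_{E_2}=\frac{2^{n+1}}{n}\|t^{n+1}\psi'(2t)\|_{E_2}.
$$
The semigroup property gives $t\psi'(\tau+t)=\partial_\tau^k\partial_x^\alpha P_\tau F_t(x)$. Taking $\tau=t$ and applying \eqref{2.5} to $F_t$ we get
$$
|t^{n+1}\psi'(2t)|^q\leq CP_{t/2}(|F_t|^q)(x).
$$
The two inequalities in \eqref{2.8} now yield
$$
\|g_{k,\alpha}(f)\|_p^q\leq C\big\|P_{t/2}(|F_t|^q)\big\|_{L^{p/q}(\gamma;E_{2/q})}\leq C\big\||F_t|^q\big\|_{L^{p/q}(\gamma;E_{2/q})}=C\|F_t\|^q_{L^p(\gamma;E_2)}\leq C\|f\|_p^q.
$$
The first part of Theorem \ref{Th1.1} is proved.

\section{Proof of Theorem \ref{Th1.1} for $p=1$}\label{S3}

In this section $\widehat\alpha\leq2$ and $n=k+\widehat\alpha\geq1$. We denote by $(\cdot,\cdot)$ the inner product of $L^2$, and we put $\Pi_0f=f-\int f\,d\gamma$ and $L_0^2=\Pi_0L^2$. Both $\{\mathcal H_t\}_{t>0}$ and $\{P_t\}_{t>0}$ are strongly continuous semigroups of positive contractions of $L^2$ that fix the constants and preserve the integral. Let $-\mathcal L$ and $-\mathcal A$ be their generators in $L^2$. (The operator $\mathcal A$ was called $\sqrt{\mathcal L}$ in Section \ref{S1}.) We shall prove three properties.

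\begin{itemize}
\item[(I1)] $\mathcal L$ is invertible in $L^2_0$, its domain $D(\mathcal L)$ is contained in $W^{2,2}_{\rm loc}(\mathbb R^d)$, and $\mathcal R=\Delta\mathcal L^{-1}$ is bounded from $L_0^2$ into $L^2$.
\item[(I2)] Let $\Lambda$ be $\mathcal L$ or $\mathcal A$. If $0\leq f\in L^2$ and $\lambda>\|f\|_1$, then $f=\varphi+\Lambda u$, where $0\leq u\in D(\Lambda)$ and
$$
0\leq\varphi\leq\lambda,\qquad\|\varphi\|_1=\|f\|_1,\qquad\gamma(\{u>0\})\leq\|f\|_1/\lambda.
$$
\item[(I3)] If $0\leq u\in D(\mathcal A)$ and $b=\mathcal Au$, then $g_{k,\alpha}(b)\leq C(\mathcal Rb-2Kb)$ a.e. on $\{u=0\}$.
\end{itemize}

Let us first deduce the weak type from them. We may assume that $f$ is bounded and nonnegative. Since $\gamma$ is a probability measure, we may also assume that $\lambda>\|f\|_1$. We apply (I2) twice and write
$$
f=\varphi_1+\mathcal Au=\varphi_2+\mathcal Lv.
$$
Then $\|\varphi_j\|_2^2\leq\lambda\|f\|_1$, and the set $\Omega=\{u>0\}\cup\{v>0\}$ has measure at most $2\|f\|_1/\lambda$. The function $b=\mathcal Au$ satisfies
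$$
-b=\varphi_1-f\leq\varphi_1\qquad\mbox{and}\qquad\mathcal Rb=\mathcal R(\varphi_2-\varphi_1)+\Delta v.
$$
The gradient of a function in $W^{1,1}_{\rm loc}$ vanishes a.e. on its zero set (\cite[Lemma 7.7]{GT}). Applying this to $v$ and then to each $\partial_{x_j}v$, we see that $\Delta v=0$ a.e. on $\{v=0\}$. So (I3) gives
$$
g_{k,\alpha}(f)\leq g_{k,\alpha}(\varphi_1)+C\big(|\mathcal R(\varphi_2-\varphi_1)|+\varphi_1\big)\quad\mbox{a.e. outside }\Omega.
$$
By (I1) and the case $p=2$ of the theorem, the square of the $L^2$ norm of the right side is at most $C\lambda\|f\|_1$. Chebyshev's inequality yields the desired estimate
$$
\gamma(\{g_{k,\alpha}(f)>\lambda\})\leq\gamma(\Omega)+\frac{C\lambda\|f\|_1}{\lambda^2}\leq\frac{C}{\lambda}\|f\|_1.
$$

\subsection{About the $L^2$ estimates: proof of (I1)}\label{S3.1}
The polynomials form a dense subspace of $L^2$, contained in $D(\mathcal L)$ and invariant under $\mathcal H_r$. They are therefore a core for $\mathcal L$. For a polynomial $v$ we have $\mathcal L(v^2)=2v\mathcal Lv-\langle Q\nabla v,\nabla v\rangle$ and $\int\mathcal L(v^2)d\gamma=0$. Thus
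\begin{equation}\label{3.1}
(\mathcal Lv,v)=\frac12\int\langle Q\nabla v,\nabla v\rangle\,d\gamma\geq\omega\|\nabla v\|_2^2\geq\omega\|\Pi_0v\|_2^2,
\end{equation}
where the last step is the Gaussian Poincar\'e inequality. It follows that the norm of $\mathcal H_r$ on $L_0^2$ is at most $e^{-\omega r}$, so $\mathcal L$ is invertible there. By \eqref{2.7}, the norm of $P_t$ on $L_0^2$ is at most $e^{-t\sqrt\omega}$. Differentiating at $t=0$ we get, for $\Lambda=\mathcal A$ as well as for $\Lambda=\mathcal L$,
\begin{equation}\label{3.2}
(\Lambda v,v)=(\Lambda\Pi_0v,\Pi_0v)\geq c\|\Pi_0v\|_2^2,\quad v\in D(\Lambda).
\end{equation}

The bound for the second derivatives is known (\cite{Lu}), and here is a proof. Let $\mathcal N=-\Delta+\langle x,\nabla\rangle$, so that $(w,\mathcal Nv)=(\nabla w,\nabla v)$ for polynomials $v$ and $w$. From $\nabla\mathcal Nv=\mathcal N\nabla v+\nabla v$ we get $\|\mathcal Nv\|_2^2=\|\nabla^2v\|_2^2+\|\nabla v\|_2^2$. From $\nabla\mathcal Lv=\mathcal L\nabla v-B^*\nabla v$, \eqref{3.1} and $B+B^*=-Q$ we get
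$$
(\mathcal Lv,\mathcal Nv)=(\mathcal L\nabla v,\nabla v)+\tfrac12(Q\nabla v,\nabla v)\geq\omega\big(\|\nabla^2v\|_2^2+\|\nabla v\|_2^2\big)=\omega\|\mathcal Nv\|_2^2.
$$
By the Cauchy-Schwarz inequality, $\|\nabla^2v\|_2^2+\|\nabla v\|_2^2\leq\omega^{-2}\|\mathcal Lv\|_2^2$. This extends from the core to $D(\mathcal L)$, and (I1) follows.

\subsection{About the decomposition: proof of (I2)}\label{S3.2}
For $0<\varepsilon<1$, the map
$$
u\longmapsto(\varepsilon+\varepsilon^{-1}+\Lambda)^{-1}\big(f+(u/\varepsilon-\lambda)_+\big)
$$
sends the nonnegative cone of $L^2$ into itself, with Lipschitz constant at most $(1+\varepsilon^2)^{-1}$. Its fixed point $u_\varepsilon\geq0$ belongs to $D(\Lambda)$ and satisfies
\begin{equation}\label{3.3}
\varepsilon u_\varepsilon+\Lambda u_\varepsilon+\varphi_\varepsilon=f,\qquad\varphi_\varepsilon=\min\{u_\varepsilon/\varepsilon,\lambda\}.
\end{equation}
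Note that $(\lambda-\varphi_\varepsilon)u_\varepsilon\leq\varepsilon\lambda^2$. Taking the inner product of \eqref{3.3} with $u_\varepsilon$ we obtain
\begin{equation}\label{3.4}
(\Lambda u_\varepsilon,u_\varepsilon)\leq(f-\lambda,u_\varepsilon)+\varepsilon\lambda^2.
\end{equation}
Since $u_\varepsilon=\Pi_0u_\varepsilon+\|u_\varepsilon\|_1$, \eqref{3.2} and \eqref{3.4} imply that
$$
c\|\Pi_0u_\varepsilon\|_2^2+(\lambda-\|f\|_1)\|u_\varepsilon\|_1\leq\|f\|_2\|\Pi_0u_\varepsilon\|_2+\lambda^2.
$$
So the family $\{u_\varepsilon\}$ is bounded in $L^2$. By \eqref{3.3} it is also bounded in $D(\Lambda)$, which is a Hilbert space with the graph norm. Along a sequence $\varepsilon\to0$ it converges weakly in $D(\Lambda)$ to some $u\geq0$. Then $\varphi_\varepsilon$ converges weakly in $L^2$ to $\varphi=f-\Lambda u$, whence $0\leq\varphi\leq\lambda$. Also $\|\varphi\|_1=\|f\|_1$, because $\int\Lambda u\,d\gamma=0$.

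The quadratic form $v\mapsto(\Lambda v,v)$ is continuous and nonnegative on $D(\Lambda)$. It is therefore convex and weakly lower semicontinuous, and \eqref{3.4} gives $(f-\varphi,u)\leq(f-\lambda,u)$. This means that $\int(\lambda-\varphi)u\,d\gamma\leq0$. Hence $\varphi=\lambda$ a.e. on $\{u>0\}$, and $\lambda\gamma(\{u>0\})\leq\|\varphi\|_1=\|f\|_1$.

\subsection{About the pointwise inequality: proof of (I3)}\label{S3.3}
We have $b\in L_0^2$ and $P_tb=-\partial_tP_tu$. Formula \eqref{2.2}, with $k+1$ in place of $k$, gives
$$
t^n\partial_t^k\partial_x^\alpha P_tb=-\int_0^\infty\big[s^n\rho^{(k+1)}(s)\big]_{s=t/\sqrt r}\;r^{\widehat\alpha/2}\partial_x^\alpha\mathcal H_ru\,\frac{dr}{r^{3/2}}.
$$
As a function of $t$, the bracket has a norm in $E_2$ that does not depend on $r$. This norm is finite because $\rho$ is a Schwartz function and $n\geq1$. By Minkowski's inequality and \eqref{2.6},
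\begin{equation}\label{3.5}
g_{k,\alpha}(b)\leq CU,\qquad\mbox{where}\quad U=\frac1{\sqrt\pi}\int_0^\infty\big(r\Delta\mathcal H_ru+K\mathcal H_ru\big)\frac{dr}{r^{3/2}}.
\end{equation}

It remains to compute $U$ on $\{u=0\}$. Let $w_t(r)=(\pi r)^{-1/2}e^{-t^2/(4r)}$. The integrand in \eqref{3.5} is nonnegative, so $U$ is the increasing limit, as $t\downarrow0$, of
$$
U_t=\int_0^\infty w_t(r)\Delta\mathcal H_ru\,dr+K\int_0^\infty w_t(r)\mathcal H_ru\,\frac{dr}{r}.
$$
Both integrals converge absolutely in $L^2$, since $\|r\Delta\mathcal H_ru\|_2\leq C\|u\|_2$ by \eqref{2.3} and the Cauchy-Schwarz inequality. The density that defines $P_t$ is
$$
\frac1r\,\rho(t/\sqrt r)=\frac{t}{2r}\,w_t(r)=-\partial_tw_t(r).
$$
So the second integral equals $2t^{-1}P_tu$. The first one is the distributional Laplacian of
$$
v_t=\int_0^\infty w_t(r)\mathcal H_r\Pi_0u\,dr\in L_0^2.
$$
Here $\mathcal H_r\Pi_0u$ decays exponentially in $L^2$, $w_t(0^+)=0$ and $\partial_rw_t=\partial_t^2w_t$. An integration by parts in $r$ therefore shows that $v_t\in D(\mathcal L)$ and
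$$
\mathcal Lv_t=\int_0^\infty\partial_rw_t(r)\,\mathcal H_r\Pi_0u\,dr=-\partial_tP_t\Pi_0u=P_tb.
$$
Thus $\Delta v_t=\mathcal RP_tb$, and a.e. on $\{u=0\}$ we can write
$$
U_t=\mathcal RP_tb+2K\,\frac{P_tu-u}{t}.
$$
As $t\downarrow0$, the right side tends to $\mathcal Rb-2Kb$ in $L^2$. Hence $U=\mathcal Rb-2Kb$ a.e. on $\{u=0\}$, and \eqref{3.5} becomes (I3). This completes the proof of Theorem \ref{Th1.1}. \qed

\end{document}
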